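# Inference with High-Dimensional Controls That Are Sparse in an Unknown Normalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sparsity-based estimates of a regression coefficient depend on how the controls are coded, although the coding does not change the model. This paper determines what can be learned when the controls are only known to be sparse in *some* coding. If the unknown choices are baseline categories and the origins and scales of polynomials, nothing is lost. An estimator called *Normalization-Free Double Selection* is exactly invariant to these choices and is asymptotically equivalent to the oracle, with no eigenvalue condition on the design. If columns may also be added together, as when categories are pooled, the whole gain from sparsity is lost. For every design satisfying a mild singular value condition, least squares on all controls is then asymptotically minimax, even when four pooled columns represent the nuisance functions exactly. For balanced categories the transition occurs at pools of size √n, up to logarithmic factors. With one observation per category, the sparsity threshold for consistent estimation is (1+o(1)) log₂ log n.

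## 1. Introduction

A regression with many controls can be written in many equivalent ways. One category of each discrete variable is omitted, continuous variables are centered before they are interacted, and dummies may refer to single categories or to groups of them. Least squares is unaffected by these choices. Variable selection is affected, because a function that is sparse in one coding can be dense in another.

This paper considers inference on the scalar $\alpha$ in

$$y=\alpha x+h+\varepsilon,\qquad x=g+v. \tag{1}$$

Here $y,x\in\mathbb R^n$ are the outcome and the treatment, $g,h\in\mathbb R^n$ are unknown functions of fixed controls, and $\varepsilon,v$ are disturbances. The controls form an $n\times p$ matrix $Z$. A *normalization* is a matrix with the same column span as $Z$. The problem has two defining features.

1. A family $\mathcal N$ of equally plausible normalizations is given.
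2. The vectors $g$ and $h$ are sparse in an unknown member of $\mathcal N$.

The question is whether the efficiency gain promised by sparsity survives. Any invariant procedure faces this question: if it ignores the coding and is valid whenever the supplied coding is sparse, then it is valid whenever some coding is sparse.

### 1.1. Literature Review and Motivation for Invariance

Belloni, Chernozhukov and Hansen [1] obtain root-$n$ inference by selecting controls for the outcome and for the treatment and then using the union. Related debiasing methods appear in [9, 15, 18]. These results fix a normalization of the controls and impose eigenvalue conditions on it. Kozbur [11] makes selection invariant to the basis used for the variable of interest, by selecting against its entire span. Least squares with many controls, studied in [6], requires no sparsity.

The closest work is Kolesár, Müller and Roelsgaard [10]. They find that changes of normalization can move sparsity-based estimates by two standard errors or more. They also show that sparsity is unlikely to survive a random rotation, a random recoding of categories, or a random polynomial offset. These findings concern a researcher who commits to one normalization. They leave open whether an estimator can adapt to the right one.

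### 1.2. Literature Review and Motivation for Pooled Controls

Several methods exploit the idea that many categories share a few effects, including level fusion [3, 14] and grouped fixed effects [4]. Their oracle results require the groups to be recoverable. The present paper asks for guarantees that hold uniformly, including when they are not.

The tools used below are established ones. The selection criterion is a penalized least squares rule of the type in [2]. The moment-matching bound follows [5, 17]. The estimator for singleton categories is a trigonometric version of Lindsay's moment-matrix estimator [12], analyzed for Gaussian mixtures by Wu and Yang [17]. The smoothing of a discrete Gaussian is as in [13].

### 1.3. Description of Theoretical Contributions in this Paper

Suppose that $p/n\to\kappa\in(0,1)$, that $Z$ has full column rank, and that the disturbances are independent standard normals. An oracle who knows $g$ and $h$ attains asymptotic variance $1/n$. Least squares attains $1/(n-p)$.

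Theorem 1 shows that the oracle variance is attainable for every algebraically described family of normalizations of moderate complexity. This covers baselines, origins and scales, and it allows $p>n$ and heteroskedasticity.

Theorem 2 shows that $1/(n-p)$ cannot be improved once sums of columns are admitted. The bound has the exact constant and applies to general designs. Its proof rounds a dense Gaussian prior to three values in a way that the data cannot detect.

Theorem 3 locates the transition between the two cases. Theorem 4 gives the threshold for consistency when the design is saturated.

## 2. Estimation with an Unknown Normalization

### 2.1. Mechanical Description: The Dictionary of All Normalizations

Let $\mathcal A$ consist of the constant vector and all columns of all members of $\mathcal N$. This set may be infinite and may contain exact linear dependencies. Let $\mathcal V_k$ be the collection of subspaces spanned by at most $k$ elements of $\mathcal A$. For a subspace $V$, write $P_V$ for the orthogonal projection onto $V$ and $M_V=I-P_V$.

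### 2.2. Dictionary Reduction by Normalization-Free Double Selection

**Algorithm 1.** *Normalization-Free Double Selection with penalty $\lambda$.*

1. *Treatment step.* Choose $k$ and $V_x\in\mathcal V_k$ such that $\|M_{V_x}x\|^2+\lambda k$ is within $\lambda$ of its infimum.
2. *Outcome step.* Choose $V_y$ in the same way, with $y$ in place of $x$.
3. *Estimation step.* Let $M=M_{V_x+V_y}$, and set

$$\hat\alpha=\frac{x'My}{x'Mx},\qquad \hat v=Mx,\qquad \hat\varepsilon=M(y-\hat\alpha x),\qquad \mathrm{se}^2=\frac{\sum_i\hat v_i^2\hat\varepsilon_i^2}{\|\hat v\|^4}.$$

The choices in Steps 1 and 2 follow a fixed measurable rule depending only on $\mathcal A$ and the response. Researchers who start from different members of $\mathcal N$ therefore obtain identical estimates and standard errors.

## 3. Formal Analysis

All objects may depend on $n$. The letters $c$ and $C$ denote positive constants that do not depend on $n$ and may change between occurrences.

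### 3.1. Conditions for Oracle Inference

**Assumption 1 (Disturbances).** The pairs $(v_i,\varepsilon_i)$ are independent across $i$. Both coordinates have mean zero and are sub-Gaussian with parameter at most $C$. In addition, $\mathrm E[v_i\varepsilon_i]=0$, $\mathrm E[v_i^2]\ge c$, $\mathrm E[v_i^2\varepsilon_i^2]\ge c$, and $|\alpha|\le C$.

**Assumption 2 (Algebraic Family).** The set $\mathcal A$ is contained in the union of the images of $K$ polynomial maps $\mathbb R^q\to\mathbb R^n$ of degree at most $D$. Define

$$\ell=\log K+(q+1)\log\big(n(D+1)\big).$$

**Assumption 3 (Sparsity and Penalty).** For some $s\ge1$ there is $V_0\in\mathcal V_s$ with $\|M_{V_0}g\|^2+\|M_{V_0}h\|^2\le s\ell$. Moreover, $\lambda/\ell\to\infty$ and $s\lambda=o(\sqrt n)$.

A suitable $\lambda$ exists whenever $s\ell=o(\sqrt n)$. The assumptions restrict neither the collinearity of the controls nor the size of their coefficients.

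**Example 1 (Baselines, origins and scales).** There are $m$ underlying variables, and each control is a product of at most $t\le n$ factors. A factor is either a dummy for one of at most $J$ categories, or a term $H_j(aw+b)$. Here $w$ is an underlying variable, $H_j$ is a fixed polynomial of degree $j\le d$, and $a,b$ are arbitrary. Assumption 2 holds with $K\le(1+m(J+d))^t$, $q=2t$ and $D=td$. Thus $\ell=O(t\log(nmJd))$. For bounded $t$, the resulting sparsity requirement has the usual form, $s$ times a logarithm being $o(\sqrt n)$.

### 3.2. Pooled Normalizations

A *pooled column* is a vector $Z\mathbf 1_A$ with $A\subseteq\{1,\dots,p\}$. A *pooled normalization* is a matrix $ZB$, where $B$ is invertible with entries in $\{0,1\}$. When $Z$ contains category dummies, these are the codings by indicators of groups of categories. Linearly independent zero-one vectors can be completed to a basis with coordinate vectors. Hence the span of any $s$ pooled columns is spanned by at most $s$ columns of one pooled normalization.

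**Example 2 (Small pools).** If all pools satisfy $|A|\le b$, then Assumption 2 holds with $\ell=O(b\log(p+1)+\log n)$.

The minimax results use the following model.

**Assumption 4 (Gaussian Model).** The vectors $v$ and $\varepsilon$ are independent $N(0,I_n)$, and $|\alpha|\le1$.

Let $R_s$ be the minimax mean squared error for $\alpha$ when $g$ and $h$ lie in the span of $s$ unknown pooled columns. Let $R_{s,b}$ be the same quantity when each pool has size at most $b$. Least squares on all controls has mean squared error $1/(n-\operatorname{rank}Z-2)$ whenever the denominator is positive.

### 3.3. Efficiency Theorems

**Theorem 1.** *Under Assumptions 1–3,*

$$\hat\alpha-\alpha=\frac{v'\varepsilon}{v'v}+o_p(n^{-1/2}),\qquad \frac{\hat\alpha-\alpha}{\mathrm{se}}\to_d N(0,1).$$

The leading term is the error of the oracle. Because the theorem holds along every admissible sequence of models, the usual confidence interval has uniformly correct asymptotic coverage.

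The next theorem shows that four pooled columns can be as difficult as all $p$ controls together.

**Theorem 2.** *Let Assumption 4 hold, let $Z\neq0$ be any design, and let $\chi\ge1$. Let $r$ be the number of singular values of $Z$ that are at least $\|Z\|/\chi$, and put $L=\log(n+p)$. There is an absolute constant $C$ such that, for all $0<a\le1/4$,*

$$R_4\ \ge\ \frac1{n-r+\pi^2/a^2}-Ca^2\Big(\frac1n+\sqrt p\,(\chi^2aL)^{3/2}\Big). \tag{2}$$

*In particular:*

1. *If $\chi^2p^{1/3}L=o(\sqrt{n-r})$ and $\operatorname{rank}Z-r=o(n-r)$, then*
$$R_4=\frac{1+o(1)}{n-\operatorname{rank}Z},$$
*so least squares on all controls is asymptotically minimax.*
2. *If $r=n$, then $R_4\ge c\,(\chi^2p^{1/3}L)^{-2}$ for large $n$.*

For example, Statement 1 applies to a categorical control with $p/n\to\kappa\in(0,1)$ if the ratio of the largest to the smallest category size is $o(n^{1/6}/\log n)$. Statement 2 rules out root-$n$ estimation for well-conditioned designs with $n\le p=O(n)$.

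**Theorem 3.** *Let Assumption 4 hold. Suppose the columns of $Z$ are orthogonal and have equal norms, and $p/n\to\kappa\in(0,1)$. If $b/\sqrt n\to\infty$, then*

$$R_{4,b}=\frac{1+o(1)}{n-p}.$$

By Theorem 1 and Example 2, the oracle limit distribution is attainable in this model when $b\log n=o(\sqrt n)$. The complexity requirement of Theorem 1 is therefore sharp up to logarithmic factors.

The last theorem treats one observation per category, where least squares is unavailable.

**Theorem 4.** *Let Assumption 4 hold, let $Z=I_n$ and $s\geq 1$, and put $k=2^s$.*

1. *$R_s\le Ck^6(\log n/n)^{1/k}$. Hence $R_s\to0$ if $s\le(1-\eta)\log_2\log n$ for a fixed $\eta>0$.*
2. *If $s\ge\log_2\log n+5$, then $R_s\ge1/4-o(1)$.*

## 4. Discussion of Tuning Parameters and Limitations

The only tuning parameter in Algorithm 1 is $\lambda$. The choice $\lambda=\ell\log\log n$ requires no knowledge of $s$ and is valid when $s\ell\log\log n=o(\sqrt n)$.

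Algorithm 1 involves a subset search. Theorem 1 is a statement about statistical feasibility, and no polynomial running time is claimed. Theorems 2 and 3 concern worst-case risk, so they do not contradict gains at particular parameter values, such as well-separated groups. The logarithmic window between Theorems 1 and 3 is not resolved here, and four is not claimed to be the smallest possible number of pooled columns.

## 5. Conclusion

Dependence on baselines, origins and scales can be removed from sparsity-based inference at no first-order cost. Dependence on the grouping of categories cannot. Under the conditions of Theorem 2, a procedure that treats all groupings alike has asymptotic worst-case risk at least that of least squares. An improvement requires a substantive restriction, such as a limit on which categories may be pooled.

## Appendix A. Proofs

### A.1. Preliminary Setup and Additional Notation

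Put $f=\alpha g+h$ and $u=\alpha v+\varepsilon$, so that $x=g+v$ and $y=f+u$. A subspace contains $g,h$ if and only if it contains $g,f$. Under Assumption 4, the pairs $(v_i,u_i)$ are independent $N(0,\Sigma_\alpha)$, where

$$\Sigma_\alpha=\begin{pmatrix}1&\alpha\\ \alpha&1+\alpha^2\end{pmatrix}.$$

For $|\alpha|\le a\le1/4$, we have $\|\Sigma_\alpha-I\|\le2a$. Therefore

$$\Sigma_\alpha\succeq(1-2a)I\succeq I/2,\qquad 0\preceq N_\alpha:=(1+2a)I-\Sigma_\alpha\preceq4aI. \tag{3}$$

Two published results are used.

*Sign patterns* [16, 8]. If $N\ge t$, then $N$ real polynomials of degree at most $d\ge1$ in $t$ variables realize at most $(8edN/t)^t$ sign vectors in $\{-,0,+\}^N$. In particular, $(8edN)^t$ is a valid bound for all $N$ and $t$.

*The van Trees inequality* [7]. In a regular model with constant Fisher information $\mathcal I$, every estimator has Bayes mean squared error at least $1/(\mathcal I+\pi^2/a^2)$ under the prior density $a^{-1}\cos^2(\pi\alpha/2a)$ on $[-a,a]$.

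Total variation distance is denoted by TV. By Pinsker's inequality, the squared TV distance between two product measures is at most the sum of the chi-squared divergences of their factors.

### A.2. Preliminary Lemmas

**Lemma 1.** *Under Assumptions 1 and 2, with probability tending to one, $\|P_Ve\|^2\le Ck\ell$ for all $e\in\{v,\varepsilon,u\}$, all $k\ge1$, and all $V\in\mathcal V_k$.*

*Proof.* Let $U_k$ be the set of unit vectors lying in members of $\mathcal V_k$. It is covered by the images of $K^k$ polynomial maps in $k(q+1)$ variables, each of degree at most $D+1$.

Classify $w\in U_k$ by the signs of $w_i-j/n$, for $1\le i\le n$ and integers $|j|\le n$. The sign pattern bound gives at most $\exp(Ck\ell)$ classes. Two vectors in the same class are within Euclidean distance $n^{-1/2}$. Let $W_k$ contain one member of each class. Then

$$\sup_{V\in\mathcal V_k}\|P_Ve\|\le\max_{w\in W_k}w'e+\|e\|/\sqrt n .$$

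Each $w'e$ is sub-Gaussian with bounded parameter. The maximum therefore exceeds $C\sqrt{k\ell}$ with probability at most $\exp(-k\ell)$. These probabilities sum to $o(1)$ because $\ell\ge\log n$. Finally, $\|e\|^2/n\le\ell$ with probability tending to one, by Markov's inequality. ∎

**Lemma 2.** *Under Assumptions 1–3, the following hold with probability tending to one.*

1. *For $e\in\{v,\varepsilon,u\}$, $\mu\in\{g,h,f\}$, $k\ge0$ and $V\in\mathcal V_k$,*
$$2|e'M_V\mu|\le\tfrac12\|M_V\mu\|^2+C(k+s)\ell .$$
2. *$V_x,V_y\in\mathcal V_{3s}$, $\|M_{V_x}g\|^2\le5s\lambda$, and $\|M_{V_y}f\|^2\le5s\lambda$.*

*Proof.* **Statement 1.**Write $\mu=\mu_0+\rho$ with $\rho=M_{V_0}\mu$. Then $\|\rho\|^2\le Cs\ell$. Since $\rho$ is nonrandom, Chebyshev's inequality gives $|e'\rho|\le\sqrt\ell\,\|\rho\|$ with probability tending to one.

The vector $M_V\mu-\rho=\mu_0-P_V\mu$ lies in $V+V_0\in\mathcal V_{k+s}$. By Lemma 1,

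$$|e'M_V\mu|\le\sqrt\ell\,\|\rho\|+\sqrt{C(k+s)\ell}\,\big(\|M_V\mu\|+\|\rho\|\big).$$

The arithmetic-geometric mean inequality gives the claim.

**Statement 2.**

Let $z=\mu+e$ stand for either $x=g+v$ or $y=f+u$. Let $(k,V)$ be the corresponding selection. For every subspace $W$,

$$\|M_Wz\|^2=\|e\|^2+\|M_W\mu\|^2+2e'M_W\mu-\|P_We\|^2 .$$

By construction, $\|M_Vz\|^2+\lambda k\le\|M_{V_0}z\|^2+\lambda(s+1)$. Expand both sides and apply Lemma 1 and Statement 1 to obtain

$$\tfrac12\|M_V\mu\|^2+\lambda k\le C(k+s)\ell+2s\lambda .$$

Eventually $C\ell\le\lambda/4$. Then $\frac12\|M_V\mu\|^2+\frac34\lambda k\le\frac94s\lambda$, which implies the claim. ∎

**Lemma 3.** *Let $\Theta$ and $\Theta'$ be random vectors, each independent of a standard normal vector $\xi$. Suppose that $\mathrm E\Theta'=0$ and that their moments agree through order $m$. Then*

$$\chi^2(\Theta+\xi\,\|\,\Theta'+\xi)\le e^{\mathrm E\|\Theta'\|^2/2}\sum_{j>m}\frac{\big(\mathrm E\|\Theta\|^j+\mathrm E\|\Theta'\|^j\big)^2}{j!}.$$

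*Proof.* Assume the right side is finite. The density of $\Theta+\xi$ relative to the law of $\xi$ is $\Lambda(z)=\mathrm E\exp(\langle\Theta,z\rangle-\|\Theta\|^2/2)$. Define $\Lambda'$ likewise.

Taking $\Theta$ and $\Theta'$ independent, $\mathrm E[\Lambda(\xi)\Lambda'(\xi)]=\mathrm E\exp\langle\Theta,\Theta'\rangle$. Expanding this identity and its analogues for $\Lambda^2$ and $\Lambda'^2$ gives

$$\mathrm E\big(\Lambda(\xi)-\Lambda'(\xi)\big)^2=\sum_{j\ge0}\frac{\|\mathrm E\Theta^{\otimes j}-\mathrm E\Theta'^{\otimes j}\|^2}{j!}.$$

The terms with $j\le m$ vanish, and $\|\mathrm E\Theta^{\otimes j}\|\le\mathrm E\|\Theta\|^j$. Jensen's inequality gives $\Lambda'\ge\exp(-\mathrm E\|\Theta'\|^2/2)$. Combining these facts proves the lemma. ∎

**Lemma 4.** *Suppose that for each $|\alpha|\le a$ there is a prior on the admissible nuisance vectors, depending measurably on $\alpha$, under which the law of $(x,y)$ is within TV distance $t$ of a law $Q_\alpha$. Suppose also that $Q_\alpha$ is generated from $N$ independent $N(0,\Sigma_\alpha)$ pairs by a randomization that does not depend on $\alpha$. Then the minimax mean squared error is at least*

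$$\frac1{N+\pi^2/a^2}-4a^2t .$$

*Proof.* Truncating an estimator to $[-a,a]$ does not increase its loss on this interval, and it bounds that loss by $4a^2$. Replacing the law of the data by $Q_\alpha$ then changes the Bayes risk by at most $4a^2t$.

In an $N(0,\Sigma_\alpha)$ pair, the first coordinate $X$ is standard normal and the second is conditionally $N(\alpha X,1)$. Each pair thus carries Fisher information one. Apply the van Trees inequality. ∎

### A.3. Proof of Theorem 1

Work on the events of Lemmas 1 and 2, and put $T=s\lambda=o(\sqrt n)$. Then $V_x+V_y\in\mathcal V_{6s}$. Both $\|Mg\|^2$ and $\|Mf\|^2$ are at most $5T$. Since $h=f-\alpha g$, also $\|Mh\|^2\le CT$.

With $P=I-M$,

$$x'M(y-\alpha x)=v'\varepsilon-v'P\varepsilon+v'Mh+\varepsilon'Mg+g'Mh .$$

The second term on the right is $O(T)$ by Lemma 1. The third and fourth are $O(T)$ by Lemma 2, and the fifth is $O(T)$ by the Cauchy–Schwarz inequality. In the same way, $x'Mx=v'v+O(T)$.

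Since $v'v\ge cn$ with probability tending to one and $v'\varepsilon=O_p(\sqrt n)$, the expansion of $\hat\alpha$ follows. Let $S_n^2=\sum_i\mathrm E[v_i^2\varepsilon_i^2]$, which is of order $n$. Lyapunov's theorem gives $v'\varepsilon/S_n\to_dN(0,1)$.

It remains to treat the standard error. Write $\hat v=v+d_1$ and $\hat\varepsilon=\varepsilon+d_2$, where

$$d_1=Mg-Pv,\qquad d_2=Mh-P\varepsilon-(\hat\alpha-\alpha)Mx .$$

Both vectors have squared norm $O_p(T)$. With $\circ$ denoting the entrywise product,

$$\|\hat v\circ\hat\varepsilon-v\circ\varepsilon\|\le\|v\|_\infty\|d_2\|+\|\varepsilon\|_\infty\|d_1\|+\|d_1\|\|d_2\|=O_p\big(\sqrt{T\log n}+T\big)=o_p(\sqrt n).$$

The law of large numbers gives $\|v\circ\varepsilon\|/S_n\to_p1$. Hence

$$\frac{\hat\alpha-\alpha}{\mathrm{se}}=\frac{v'\varepsilon+O_p(T)}{\|\hat v\circ\hat\varepsilon\|}\to_dN(0,1).\qquad\blacksquare$$

### A.4. Proof of Theorem 2

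Rescaling $Z$ does not change the parameter space, so assume $\|Z\|=1$. Let $\Pi$ project onto the $r$ leading left singular vectors. Let $Z^-$ be the corresponding truncated pseudoinverse, so that $ZZ^-=\Pi$ and $\|Z^-\|\le\chi$.

Put $\delta=16\chi\sqrt{aL}$. If $\delta>1/2$, the right side of (2) is negative for a large enough absolute $C$. Assume therefore that $\delta\le1/2$, and fix $|\alpha|\le a$.

**Step 1: A dense prior.**

Draw $(g^0,f^0)\sim N(0,N_\alpha\otimes\Pi)$, and let $m=(Z^-g^0,Z^-f^0)\in\mathbb R^{2p}$. By (3), each $m_j$ is centered Gaussian with variance at most $4a\chi^2$. Consequently,

$$\Pr(\|m\|_\infty>\delta/4)\le4pe^{-2L}\le4/n. \tag{4}$$

**Step 2: Rounding with constant variance.**

If $\|m\|_\infty>\delta/4$, set $\beta=0$. Otherwise draw the coordinates $\beta_j\in\{-\delta,0,\delta\}$ independently given $m$, with

$$\Pr(\beta_j=\pm\delta\mid m)=\frac14+\frac{m_j^2}{2\delta^2}\pm\frac{m_j}{2\delta}.$$

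These probabilities are nonnegative, and their sum is less than one. They give

$$\mathrm E[\beta_j\mid m]=m_j,\qquad \operatorname{Var}(\beta_j\mid m)=\delta^2/2 .$$

Set $(g,f)=(I_2\otimes Z)\beta$. Each of $g$ and $f$ is a multiple of the difference of two pooled columns. This prior is thus supported on the parameter space of $R_4$.

**Step 3: Gaussian replacement.**

By (3), the matrix $\Gamma=\Sigma_\alpha\otimes I_n-\frac12I_2\otimes ZZ'$ is positive semidefinite. The data can therefore be generated as

$$(x,y)=(I_2\otimes Z)\big(\beta+\xi/\sqrt2\big)+\zeta, \tag{5}$$

where $\xi\sim N(0,I_{2p})$ and $\zeta\sim N(0,\Gamma)$ are independent of each other and of $(m,\beta)$. Let $Q_\alpha$ be the law obtained from (5) when $\beta$ is replaced by $\gamma$, where $\gamma\mid m\sim N(m,\delta^2I/2)$.

Condition on $m$ with $\|m\|_\infty\le\delta/4$. The variables $\Theta=\sqrt2(\beta_j-m_j)$ and $\Theta'=\sqrt2(\gamma_j-m_j)$ are centered and have equal variances. They satisfy $|\Theta|\le2\delta$ and $\mathrm E|\Theta'|^i\le\delta^i\sqrt{i!}$. Lemma 3 bounds the chi-squared divergence in coordinate $j$ by

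$$e^{\delta^2/2}\sum_{i\ge3}\frac{\big((2\delta)^i+\delta^i\sqrt{i!}\big)^2}{i!}\le C\delta^6 .$$

The coordinates are conditionally independent. Applying the map (5) and averaging over $m$ cannot increase TV distance. Together with (4), this shows that the law of the data is within $4/n+C\sqrt p\,\delta^3$ of $Q_\alpha$.

**Step 4: The Gaussian experiment.**

The law $Q_\alpha$ is centered Gaussian with covariance

$$\Sigma_\alpha\otimes I_n+N_\alpha\otimes\Pi+\tfrac{\delta^2}2I_2\otimes ZZ'=\Sigma_\alpha\otimes(I_n-\Pi)+I_2\otimes\Big((1+2a)\Pi+\tfrac{\delta^2}2ZZ'\Big).$$

The last summand does not depend on $\alpha$. Thus $Q_\alpha$ is generated by placing $n-r$ independent $N(0,\Sigma_\alpha)$ pairs in the range of $I_n-\Pi$ and adding noise with a known law. Lemma 4 gives (2).

**Step 5: The two consequences.**

For Statement 1, take $a=A/\sqrt{n-r}$ with $A$ fixed. Then (2) gives

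$$\liminf_n\,(n-r)R_4\ge(1+\pi^2/A^2)^{-1}.$$

Let $A\to\infty$. Least squares supplies the matching upper bound.

For Statement 2, take $a=c_0/(\chi^2p^{1/3}L)$. The right side of (2) equals $a^2(\pi^{-2}-C/n-Cc_0^{3/2})$. This is at least $a^2/20$ when $c_0$ is small and $n$ is large. ∎

### A.5. Proof of Theorem 3

Least squares gives the upper bound. For the lower bound, assume without loss of generality that $Z'Z=I_p$ and $b\le p$. Fix $A>0$, and set

$$a=A/\sqrt n,\qquad \rho=b/(2p),\qquad \delta^2=4a/\rho .$$

Then $a\le\delta^2$, and $\delta\to0$ because $b/\sqrt n\to\infty$.

For $|\alpha|\le a$, draw independent symmetric vectors $\theta_1,\dots,\theta_p\in\mathbb R^2$ as follows.

| Values | Total probability |
|---|---|
| $\pm\delta(1,-\operatorname{sign}\alpha)$ | $\lvert\alpha\rvert/\delta^2$ |
| $\pm\delta(1,0)$ | $(2a-\lvert\alpha\rvert)/\delta^2$ |
| $\pm\delta(0,1)$ | $(2a-\lvert\alpha\rvert-\alpha^2)/\delta^2$ |

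The remaining probability is placed at zero. Each $\theta_j$ has covariance $N_\alpha$ and is nonzero with probability at most $\rho$. Use $\theta_j$ as the coefficients of column $j$ in $g$ and $f$.

By Chebyshev's inequality, at most $b$ of the $\theta_j$ are nonzero, except with probability $O(1/b)$. In that case $g$ and $f$ lie in the span of four pooled columns of size at most $b$. On the exceptional event, replace both by zero. This changes the law of the data by $o(1)$ in TV distance, so it suffices to analyze the unmodified prior.

The data orthogonal to $Z$ form $n-p$ independent $N(0,\Sigma_\alpha)$ pairs. Independently of these, the pair along column $j$ has the law of $\sqrt{1-2a}\,(\Theta_\alpha+\xi)$. Here $\xi$ is standard normal and

$$\Theta_\alpha=\frac{\theta_j+\zeta_\alpha}{\sqrt{1-2a}},\qquad \zeta_\alpha\sim N\big(0,\Sigma_\alpha-(1-2a)I\big),$$

with $\theta_j,\zeta_\alpha,\xi$ independent.

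The vector $\Theta_\alpha$ is symmetric, and its covariance $4aI/(1-2a)$ does not depend on $\alpha$. Its moments therefore agree with those of $\Theta_0$ through order three. Moreover,

$$\mathrm E\|\Theta_\alpha\|^i\le C^i\big(\rho\delta^i+a^{i/2}\sqrt{i!}\big).$$

For large $n$, Lemma 3 gives

$$\chi^2(\Theta_\alpha+\xi\,\|\,\Theta_0+\xi)\le C(\rho^2\delta^8+a^4)\le Ca^2\delta^4 .$$

The sum over the $p$ columns is at most $CA^2\delta^4=o(1)$, uniformly in $|\alpha|\le a$. Thus the data along the columns of $Z$ can be replaced by their law at $\alpha=0$. Apply Lemma 4 with $N=n-p$, and let $A\to\infty$. ∎

### A.6. Proof of Theorem 4

**Statement 1.**

The bound is trivial if $k>n$, so assume $k\le n$. The $s$ pools divide the observations into at most $k$ cells, on each of which $f$ and $g$ are constant. Each of the vectors $z=y\pm x$ therefore has independent $N(\mu_i,\sigma_\pm^2)$ coordinates with at most $k$ distinct means. The variances satisfy $\sigma_\pm^2\le5$ and $\sigma_+^2-\sigma_-^2=4\alpha$. It suffices to estimate each variance, denoted by $\sigma^2$.

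Let $\hat\psi$ be the empirical characteristic function of the coordinates of $z$. For $\tau\in[0,5]$, define the Hermitian matrix

$$\hat T(\tau)_{jl}=\hat\psi\Big(\frac{j-l}k\Big)\exp\Big(\frac{\tau(j-l)^2}{2k^2}\Big),\qquad 0\le j,l\le k .$$

The expectation of $\hat T(\sigma^2)$ is a convex combination of at most $k$ positive semidefinite matrices of rank one. It is therefore positive semidefinite and singular. By Hoeffding's inequality, with probability at least $1-1/n$,

$$\|\hat T(\sigma^2)-\mathrm E\hat T(\sigma^2)\|\le t:=Ck\sqrt{\log n/n}. \tag{6}$$

Let $\hat\sigma^2$ be the largest $\tau\in[0,5]$ with $\hat T(\tau)\succeq-tI$, or zero if there is none. On the event (6), $\Delta:=\hat\sigma^2-\sigma^2\ge0$. Put $\omega=\Delta/k^2$ and $G_{jl}=e^{-\omega(j-l)^2/2}$. Then

$$\hat T(\sigma^2)+tI=\big(\hat T(\hat\sigma^2)+tI\big)\circ G .$$

The first factor on the right is positive semidefinite with diagonal $1+t$. By the Schur product theorem, the right side is at least $\lambda_{\min}(G)I$. The smallest eigenvalue of the left side is at most $2t$. Hence $\lambda_{\min}(G)\le2t$.

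For a lower bound on this eigenvalue, write $G_{jl}=e^{-\omega j^2/2}e^{\omega jl}e^{-\omega l^2/2}$. Expand the middle factor in a power series, and discard the positive semidefinite terms of order above $k$. Since $\omega\le2$ and $\omega k^2\le5$,

$$\lambda_{\min}(G)\ge e^{-5}\,\frac{(\omega/2)^k}{k!}\,\|W^{-1}\|^{-2},\qquad W=(j^m)_{0\le j,m\le k}.$$

Column $j$ of $W^{-1}$ contains the coefficients of the $j$th Lagrange polynomial on $\{0,\dots,k\}$. Its $\ell_1$ norm is at most

$$\prod_{l\ne j}\frac{1+l}{|j-l|}\le(k+1)2^k.$$

It follows that $\lambda_{\min}(G)\ge(c\Delta/k^3)^k$. Therefore

$$\Delta\le Ck^3(2t)^{1/k}\le Ck^3(\log n/n)^{1/(2k)}.$$

The complement of (6) contributes at most $25/n$ to the mean squared error. This proves the bound. It tends to zero when $k\le(\log n)^{1-\eta}$.

**Statement 2.**

Consider $\alpha=\pm1/2$, and let $w_\pm=(1,\mp1)'$. Direct calculation gives

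$$\Sigma_{\pm1/2}+\tfrac12w_\pm w_\pm'=\operatorname{diag}(3/2,\,7/4),\qquad \Sigma_{\pm1/2}\succeq\tfrac12I\succeq\tfrac14w_\pm w_\pm'. \tag{7}$$

Set $(g_i,f_i)'=\theta_iw_\pm$ with independent $\theta_i$. If $\theta_i\sim N(0,1/2)$, the first relation in (7) shows that the two hypotheses give identical laws. By the second relation, the disturbance contains an independent component $\xi_iw_\pm$ with $\xi_i\sim N(0,1/4)$. It therefore suffices to find an admissible discrete prior for which $\theta_i+\xi_i$ is within TV distance $o(1/n)$ of $N(0,3/4)$.

Let $d=(\log n)^{-1/2}$. Give each $\theta\in d\mathbb Z$ probability proportional to $e^{-\theta^2}$. The density of $\theta_i+\xi_i$ at $z$ is then proportional to

$$e^{-2z^2/3}\sum_{\theta\in d\mathbb Z}e^{-3(\theta-2z/3)^2}.$$

By Poisson summation, the sum equals a constant times $1+O(e^{-\pi^2/(3d^2)})=1+O(n^{-3})$, uniformly in $z$. Conditioning on $|\theta_i|\le2\sqrt{\log n}$ changes the law by a further $O(n^{-3})$.

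The resulting $\theta_i$ lie in an arithmetic progression with at most $4\log n+1$ terms. By binary expansion, the vector $\theta$ lies in the span of the constant vector and $\lceil\log_2(4\log n+1)\rceil$ indicator vectors. For large $n$, this uses at most $\log_2\log n+5$ pooled columns.

The two laws of the data are now within TV distance $O(n^{-2})$, while the two values of $\alpha$ differ by one. Every estimate $\hat\alpha$ satisfies $(\hat\alpha-\frac12)^2+(\hat\alpha+\frac12)^2\ge\frac12$. The average of the two risks is therefore at least $\frac14(1-O(n^{-2}))$. ∎
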